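\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[plain]{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tc}{t_{\operatorname{cut}}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fGP}{\mathfrak{G}^{\mathbf{P}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sM}{\mathsf{M}}

\title{Optimal Synthesis on Radial Grushin Spaces and Convexity of the Radial Action}
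\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Grushin-type structure on $\R^n\times\R^m$, $n\ge2$, generated by $\partial_{\xi_i}$ and $f(r)\partial_{z_j}$, where $r=|\xi|$. We prove that the radial period is the cut time of every geodesic if and only if the radial action is a convex function of the two conserved momenta. This answers a question of Albert, who treated $f(r)=r^\alpha$, $\alpha>1$, in $\R^3$. We also prove that every geodesic is cut after half a turn around the singular set if and only if $f^2$ is a concave function of $r^2$.

The two theorems give the optimal synthesis for $f(r)=r^\alpha$ for all $\alpha>0$, $n\ge 2$ and $m\ge1$, with changes of regime at $\alpha=1$ and $\alpha=1/2$.

Finally, we give a necessary condition and two sufficient conditions for convexity in terms of the derivatives of $f$. They yield the synthesis for many inhomogeneous profiles, and show that the previously known necessary condition is not sufficient.
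\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix integers $n\ge2$ and $m\ge1$, write points of $\R^n\times\R^m$ as $q=(\xi,z)$, and put $r=|\xi|$. This paper concerns the Carnot--Carath\'eodory distance $d_{CC}$ defined by the vector fields
\[
X_i=\partial_{\xi_i}\quad(1\le i\le n),\qquad Y_j=f(r)\partial_{z_j}\quad(1\le j\le m).
\]
The profile $f$ is taken from the class $\fG$ of functions such that
\begin{enumerate}[label=\textnormal{(G\arabic*)}]
\item $f\in C([0,\infty))\cap C^2((0,\infty))$ and $f(0)=0$;
\item $f'>0$ on $(0,\infty)$, and $f(r)\to+\infty$ as $r\to+\infty$.
\end{enumerate}
Following H\'enon \cite{Henon}, we often use the variable $s=r^2$, and we set
\[
F(s)=f(\sqrt s)^2,\qquad G(s)=sF(s).
\]
Let $\fGP$ consist of those $f\in\fG$ for which $G$ is strictly convex. Equivalently, $\Psi(r)=r^3f(r)f'(r)$ is strictly increasing. The classes $\fG$ and $\fGP$ contain the classes $\mathfrak F$ and $\mathfrak F_R^{\bP}$ of \cite{Albert}. Those also require regularity on the \emph{singular set} $\Sigma=\{r=0\}$ and monotonicity of the \emph{elasticity} $\eta=rf'/f$. Every power $r^\alpha$ with $\alpha>0$ lies in $\fGP$.

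The problem of optimal synthesis asks when each geodesic stops minimizing, and where. A unit-speed geodesic has a conserved angular momentum $K\ge0$ and a conserved vertical momentum $w\ge0$. Symmetry gives two upper bounds for its cut time. One is the period $\bP$ of $r(t)$. The other is the \emph{half-turn time} $\bT$, at which $\xi(t)$ has rotated through the angle $\pi$. We determine for which profiles each bound is always attained.

For the Grushin plane and its variants see \cite{ABB,Borza,ABG}. When $f(r)=r$, the distance was computed by Paulat \cite{Paulat} for $m=1$, and the synthesis is given in all dimensions by Albert and Borza \cite{AB}. The closest work is that of Albert \cite{Albert}, set in $\R^3$. He obtained the synthesis from singular points for $f\in\mathfrak F$, and proved that $\tc=\bP$ from all points when $f(r)=r^\alpha$, $\alpha>1$. His proof combines Rojas' theorem on apsidal angles \cite{Rojas}, a study of conjugate points, and the extended Hadamard technique. For general profiles he showed that $r\Psi'/\Psi\ge4$, that is $F''\ge0$, is necessary for $\tc=\bP$. He gave numerical evidence that it is not sufficient, and left open the question of which profiles have $\tc=\bP$ \cite[Section 7]{Albert}.

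Our main result, Theorem~\ref{thm:main}, answers this question. Define the \emph{radial action}
\begin{equation}\label{eq:action}
I(K,w)=2\int_0^\infty\Bigl(1-\frac{K^2}{r^2}-w^2f(r)^2\Bigr)_+^{1/2}\dd r,\qquad K\ge0,\ w>0.
\end{equation}
For $f\in\fGP$, and in every dimension,
\[
\tc=\bP\ \text{ for all geodesics}\quad\Longleftrightarrow\quad I\text{ is convex}.
\]
This is a two-variable counterpart of the monotonicity of the half-period function on surfaces of revolution \cite{BCST}. We calibrate competitors by the classical separated solutions of the Hamilton--Jacobi equation. The point is to choose the momenta according to the competitor, so that the turning radii are its smallest and largest radii. No analysis of the exponential map is then needed. The same argument gives the sharp form of the singular synthesis, Theorem~\ref{thm:singular}.

Our second result, Theorem~\ref{thm:concave}, states that for $f\in\fG$,
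\[
\tc=\bT\ \text{ for all geodesics}\quad\Longleftrightarrow\quad F\text{ is concave}.
\]
Together these give the synthesis for all power laws, Theorem~\ref{thm:power}. For $\alpha>1$ the cut locus of a point off $\Sigma$ lies on the cylinder through that point. For $\alpha\le 1$ it lies in the antipodal half-space, and for $\alpha\le1/2$ it is that whole half-space with one ray removed.

Theorem~\ref{thm:pointwise} tests the convexity of $I$ by the first four derivatives of $f$. Section~\ref{sec:beyond} uses it to obtain the synthesis for profiles such as $\sinh r$, and $r^ae^{-1/r^c}$ with $a>1$ and $c$ small. It also shows that $\bP$ is not always the cut time for $f(r)=re^{-1/r^2}$, as the computation in \cite{Albert} suggested. The criterion in terms of $I$ is exact, but our necessary and sufficient conditions on the derivatives of $f$ do not coincide. We do not study conjugate times.

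\section{Preliminaries}

An absolutely continuous curve $\gamma=(\xi,z)$ is \emph{admissible} if $\dot z=f(r)u$ for an integrable control $u$, which we take to vanish where $r=0$. Its speed is $(|\dot\xi|^2+|u|^2)^{1/2}$, and its \emph{energy} is the integral of the squared speed. The distance $d_{CC}$ is the infimum of lengths. Off $\Sigma$ the structure is the Riemannian metric $|d\xi|^2+f^{-2}|dz|^2$. Any two points are joined by a length minimizer, by weak compactness of controls in $L^2$. A curve of constant speed minimizes length if and only if it minimizes energy on its time interval.

\subsection{Normal trajectories}

\begin{definition}
A \emph{normal trajectory} is a $C^1$ curve $(\xi,z)$ such that, for some $\omega\in\R^m$ and $w=|\omega|$,
\begin{equation}\label{eq:normal}
\dot z=F(r^2)\,\omega,\qquad |\dot\xi|^2+w^2F(r^2)=1,\qquad \ddot\xi=-w^2F'(r^2)\,\xi\ \text{ where }r>0.
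\end{equation}
\end{definition}

Along a normal trajectory $K=|\xi\wedge\dot\xi|$ is constant, and $\xi$ stays in a plane through the origin. If $K>0$, the trajectory avoids $\Sigma$ and its polar angle satisfies $\dot\theta=K/r^2$. If $K=0$, then $\xi=\rho(t)\mathbf e$ for a unit vector $\mathbf e$, and every crossing of $\Sigma$ has $|\dot\rho|=1$. In both cases the trajectory is determined for all time by its initial data. The velocity $\dot\xi$ is locally absolutely continuous, because $|\ddot\xi|=w^2f(r)f'(r)$ is integrable across a crossing.

\begin{lemma}\label{lem:normal}
Let $f\in\fG$. Every unit-speed length minimizer is a normal trajectory.
\end{lemma}

\begin{proof}
We use the reduction of \cite[Section 2]{Albert}, with an additional argument on $\Sigma$, where the force may be unbounded. Let the minimizer be defined on $[0,T]$, and put $h=z(T)-z(0)$. If $h=0$, it is a horizontal segment. Otherwise, by Cauchy--Schwarz, the vertical control of least energy for a given $\xi$ is $u=f(r)\omega$ with $\omega=h/\int_0^TF(r^2)\dd t$. This gives the first equation of \eqref{eq:normal}, and shows that $\xi$ minimizes
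\begin{equation}\label{eq:J}
\mathcal J(\xi)=\int_0^T|\dot\xi|^2\dd t+\frac{|h|^2}{\int_0^TF(|\xi|^2)\dd t}
\end{equation}
with fixed endpoints. The second equation holds almost everywhere since the speed is one. The third is the Euler--Lagrange equation of $\mathcal J$ on $\{r>0\}$.

Since $\dot\xi=0$ almost everywhere on $\{r=0\}$, the second equation shows that this set is null. On a component of $\{r>0\}$ with an end on $\Sigma$, the constant $K\le r$ vanishes, so the motion is radial and $\dot r^2=1-w^2f(r)^2$. All components with both ends on $\Sigma$ therefore have the same positive length. Hence $r$ has finitely many zeros, and at each of them the one-sided derivatives of $\xi$ are unit vectors. Suppose they differ at an interior zero $t_0$. Replacing $\xi$ by its chord on $[t_0-\varepsilon,t_0+\varepsilon]$ lowers the first term of $\mathcal J$ by $c\varepsilon+o(\varepsilon)$, with $c>0$, and changes the second by $o(\varepsilon)$. This is impossible, so $\xi$ is $C^1$.
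\end{proof}

Trajectories with $w=0$ are horizontal lines and minimize forever. From now on $w>0$ unless stated otherwise.

\subsection{The radial period and the radial action}

For $\lambda=(K,w)$ in $\Lambda=[0,\infty)\times(0,\infty)$, put
\[
Q_\lambda(r)=1-\frac{K^2}{r^2}-w^2f(r)^2,\qquad R(s)=sQ_\lambda(\sqrt s)=s-K^2-w^2G(s).
\]
The radial motion satisfies $\dot r^2=Q_\lambda(r)$. Let $\cD=\{\lambda\in\Lambda:K>0,\ I(\lambda)>0\}$. This open set is connected, being the union of the mutually overlapping quarter ellipses $\{K>0,\ Q_\lambda(r)>0\}$, $r>0$.

If $f\in\fGP$ and $\lambda\in\cD$, then $R$ is strictly concave and has two simple zeros $0<s_-<s_+$. The radius is periodic. Its period, and the angular and vertical advances over one period, are
\begin{equation}\label{eq:periods}
\bP=\int_{s_-}^{s_+}\frac{\dd s}{\sqrt R},\qquad
\Theta=K\int_{s_-}^{s_+}\frac{\dd s}{s\sqrt R},\qquad
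Z=w\int_{s_-}^{s_+}\frac{F\dd s}{\sqrt R}.
\end{equation}
If $K=0$, then for every $f\in\fG$ the formulas for $\bP$ and $Z$ hold with $s_-=0$ and $F(s_+)=w^{-2}$. Here $\rho(t+\bP)=-\rho(t)$, and we set $\Theta=\pi$. We write $\Delta=(\Theta,Z)$.

The remaining trajectories for $f\in\fGP$ are \emph{circular}, meaning that $r^2\equiv s_0$. For every $f\in\fG$ and $s_0>0$ there is such a trajectory, with
\begin{equation}\label{eq:circular}
w^2=1/G'(s_0),\qquad K^2=w^2s_0^2F'(s_0).
\end{equation}
For it we put
\begin{equation}\label{eq:Pcirc}
\bP=\pi\sqrt{\frac{2}{w^2G''(s_0)}},\qquad \Delta=\bP\cdot\bigl(K/s_0,\ wF(s_0)\bigr),
\end{equation}
with $\bP=+\infty$ if $G''(s_0)\le0$. For $f\in\fGP$ these values are the limits of \eqref{eq:periods}, because $R(s)=\frac12w^2G''(\bar s)(s-s_-)(s_+-s)$ for some $\bar s\in(s_-,s_+)$ depending on $s$.

\begin{lemma}\label{lem:action}
Let $f\in\fG$. The action $I$ is continuous on $\Lambda$, and on the edge $K=0$,
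\[
\partial_KI(0^+,w)=-\pi,\qquad \partial_wI(0,w)=-Z,\qquad \bP=I+wZ.
\]
If $f\in\fGP$, then $I\in C^2(\cD)$, and on $\cD$ we have $\nabla I=-\Delta$ and $\bP=I+\lambda\cdot\Delta$.
\end{lemma}

\begin{proof}
Continuity follows from dominated convergence. The formulas for $\bP$ come from integrating $1=\dot r^2+K^2/r^2+w^2f^2$ over a period. On $\cD$ the radial equation has a $C^1$ right-hand side and $\bP$ is a transversal return time, so $\bP$ and $\Delta$ are $C^1$. On the edge, $Z$ is continuous because $s_+$ is a simple zero. The integrand of \eqref{eq:action} is absolutely continuous along segments in $\Lambda$. Fubini's theorem therefore gives $dI=-\Theta\,dK-Z\,dw$ on $\cD$, and $dI=-Z\,dw$ along the edge.

For the last derivative, let $c=Q_{(0,w)}$ and write
\[
\frac{I(0,w)-I(K,w)}{K}=\frac2K\int_{\{c>0\}}\Bigl(\sqrt c-\sqrt{(c-K^2/r^2)_+}\Bigr)\dd r.
\]
The integrand is at most $\min\{1,K^2r^{-2}c^{-1/2}\}$. Thus the range $r\ge r_1$, for a fixed small $r_1$, contributes $O(K)$. On $r\le r_1$ substitute $r=Ky$. Dominated convergence gives the limit $2\int_0^\infty\bigl(1-(1-y^{-2})_+^{1/2}\bigr)\dd y=\pi$.
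\end{proof}

\section{Optimal Synthesis}

The \emph{cut time} $\tc$ of a normal trajectory $\gamma$ is the supremum of those $T$ for which $\gamma|_{[0,T]}$ minimizes length. The \emph{cut locus} $\Cut(q_0)$ is the set of points $\gamma(\tc)$ with $\gamma(0)=q_0$ and $\tc<\infty$. We begin with an upper bound, whose noncircular case is the radial-phase symmetry of \cite[Section 3]{Albert}.

\begin{proposition}\label{prop:upper}
Let $f\in\fG$. If $K=0$, or $\gamma$ is circular, or $f\in\fGP$, then $\tc\le\bP$.
\end{proposition}

\begin{proof}
Let $T>\bP$, and suppose first that $\gamma$ is not circular. Choose $t_0\in(0,T-\bP)$ with $r(t_0)\dot r(t_0)\ne0$. The trajectory leaving $\gamma(t_0)$ with the radial velocity reversed has radius $r(t_0-t)$. Over one period it makes the same angular and vertical advances as $\gamma$. It therefore reaches $\gamma(t_0+\bP)$ after time $\bP$, with the opposite radial velocity. Inserting it into $\gamma|_{[0,T]}$ gives a curve of the same length with a corner. By Lemma~\ref{lem:normal}, $\gamma|_{[0,T]}$ does not minimize.

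If $\gamma$ is circular of radius $r_0$, take the radius $r_0+\varepsilon v$ with $v=\sin(2\pi t/T)$. Take $\dot\theta$ proportional to $r^{-2}$ and $\dot z$ proportional to $f^2$, with constants that preserve the endpoints. Since $\int v=0$ and $Q_\lambda''(r_0)=-4w^2G''(s_0)$, the energy is
\[
\int_0^T\dot r^2\dd t+\frac{(KT/s_0)^2}{\int_0^Tr^{-2}\dd t}+\frac{(wF(s_0)T)^2}{\int_0^Tf^2\dd t}
=T+\frac{\varepsilon^2T}{2}\Bigl(\frac{4\pi^2}{T^2}-2w^2G''(s_0)\Bigr)+o(\varepsilon^2).
\]
By \eqref{eq:Pcirc} this is less than $T$ for small $\varepsilon\neq0$.
\end{proof}

The matching lower bound is the key step.

\begin{lemma}[Calibration]\label{lem:calibration}
Let $q_0\neq q_1$ have the same radius $r_0$, and let $h=|z_1-z_0|$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $f\in\fG$ and $r_0=0$, then $d_{CC}(q_0,q_1)\ge\inf_{w>0}\,[I(0,w)+wh]$.
\item If $f\in\fGP$, $r_0>0$, and $\theta\in[0,\pi]$ is the angle between $\xi_0$ and $\xi_1$, then
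\[
d_{CC}(q_0,q_1)\ge\inf_{(K,w)\in\Lambda}[I(K,w)+K\theta+wh].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take an admissible curve from $q_0$ to $q_1$, and let $[a,b]$ be the range of $r^2$ along it. Then $b>0$. If $a=0$, put $K=0$ and $w^2=1/F(b)$. If $0<a<b$, put
\[
w^2=\frac{b-a}{G(b)-G(a)},\qquad K^2=w^2ab\,\frac{F(b)-F(a)}{b-a},
\]
so that $R(a)=R(b)=0$. If $a=b$, use \eqref{eq:circular} with $s_0=a$. In each case $\lambda=(K,w)\in\Lambda$, and $Q_\lambda(r)\ge0$ exactly when $r^2\in[a,b]$. For $a>0$ this uses the strict convexity of $G$.

Since $Q_\lambda+K^2/r^2+w^2f^2=1$, Cauchy--Schwarz shows that the speed of the curve is at least
\[
\sqrt{Q_\lambda(r)}\,|\dot r|+K\Bigl|\frac{d}{dt}\frac{\xi}{r}\Bigr|+w|\dot z|,
\]
where the middle term is omitted if $K=0$. The radius returns to its initial value, so it takes every value in $(\sqrt a,\sqrt b)$ at least twice. The integral of the first term is thus at least $I(\lambda)$. The other two integrals are at least $K\theta$ and $wh$.
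\end{proof}

\subsection{Optimal Synthesis at Singular Points}

\begin{theorem}\label{thm:singular}
Let $f\in\fG$ and $q_0\in\Sigma$. For $q_1\in\Sigma$ with $h=|z_1-z_0|>0$,
\[
d_{CC}(q_0,q_1)=\min_{w>0}\,[I(0,w)+wh].
\]
A trajectory from $q_0$ with momentum $w$ has $\tc=\bP(0,w)$ if and only if the tangent line of $I(0,\cdot)$ at $w$ lies below the graph. This holds for all $w$ if and only if $\bP(0,\cdot)$ is nonincreasing, and then $\Cut(q_0)=\Sigma\setminus\{q_0\}$.
\end{theorem}

\begin{proof}
Since $f$ is finite everywhere, $I(0,w)\to\infty$ as $w\to0$. The minimum is therefore attained at some $w_*$, and $Z(0,w_*)=h$ by Lemma~\ref{lem:action}. A trajectory with momentum $w_*$ reaches $q_1$ at time $\bP=I(0,w_*)+w_*h$. With Lemma~\ref{lem:calibration}(a), this proves the formula.

It follows that a trajectory with momentum $w$ minimizes up to $\bP$ exactly when $w$ attains the minimum for $h=Z(0,w)$. This is the condition on the tangent line, and Proposition~\ref{prop:upper} then gives $\tc=\bP$. The condition holds for all $w$ exactly when $I(0,\cdot)$ is convex, that is, when $Z(0,\cdot)$ is nonincreasing. Lemma~\ref{lem:action} gives $d\bP=w\,dZ$ in the sense of distributions, so this is equivalent to $\bP(0,\cdot)$ being nonincreasing. In that case all cut points lie on $\Sigma$, and each $q_1$ is one by the first paragraph.
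\end{proof}

\subsection{The Radial Period at Riemannian Points}

\begin{theorem}\label{thm:main}
Let $f\in\fGP$, $n\ge2$ and $m\ge1$. The following are equivalent.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Every normal trajectory with $w>0$ has $\tc=\bP$.
\item Every normal trajectory with momenta in $\cD$ has $\tc=\bP$.
\item $\Hess I=-\partial(\Theta,Z)/\partial(K,w)$ is positive semidefinite on $\cD$.
\item $I$ is convex on $\Lambda$.
\end{enumerate}
When they hold, $\Cut(q_0)=\Sigma\setminus\{q_0\}$ for $q_0\in\Sigma$. For $q_0=(\xi_0,z_0)$ with $r_0=|\xi_0|>0$,
\begin{equation}\label{eq:cutlocus}
\Cut(q_0)=\bigl\{(\xi,z):|\xi|=r_0,\ \bigl(\angle(\xi_0,\xi),|z-z_0|\bigr)\in\Delta(E_{r_0})\bigr\},
\end{equation}
where $E_{r_0}=\{\lambda\in\Lambda:Q_\lambda(r_0)\ge0\}$.
\end{theorem}

\textbf{Outline of the Proof:} If $I$ is convex, its tangent planes turn Lemma~\ref{lem:calibration} into the bound $d_{CC}\ge\bP$. Conversely, the calibration is nearly attained by a neighboring trajectory whose endpoint is corrected near its turning points. Comparing lengths gives the sign of the Hessian.

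\begin{proof}
Clearly (i) implies (ii).

\emph{(ii) implies (iii).} Fix $\lambda\in\cD$ and $\nu\in\R^2$, and put $\lambda_\varepsilon=(K_\varepsilon,w_\varepsilon)=\lambda+\varepsilon\nu$. Start at a radius strictly between the turning radii of $\lambda$. Let $r_\varepsilon(t)$, $0\le t\le\bP(\lambda_\varepsilon)$, be one period of the radial motion with momenta $\lambda_\varepsilon$. Its angular and vertical velocities are the components of
\[
W_\varepsilon(t)=\bigl(K_\varepsilon/r_\varepsilon^2,\ w_\varepsilon f(r_\varepsilon)^2\bigr),\qquad\text{and}\qquad \lambda_\varepsilon\cdot W_\varepsilon=1-\dot r_\varepsilon^2.
\]
Let $U_\pm$ be intervals of small length $\tau$ centered at the two turning times. The values of $W_0$ at the turning times are linearly independent, because $r^2f(r)^2$ is strictly increasing. Also $\Delta(\lambda)-\Delta(\lambda_\varepsilon)=O(\varepsilon)$. Hence there is a function $\varphi$, constant on each of $U_\pm$ and zero elsewhere, with
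\[
\int\varphi W_\varepsilon\dd t=\Delta(\lambda)-\Delta(\lambda_\varepsilon),\qquad |\varphi|\le C|\varepsilon|/\tau.
\]
Here and below $C$ is independent of small $\tau$ and $\varepsilon$.

The curve with radius $r_\varepsilon$ and angular and vertical velocities $(1+\varphi)W_\varepsilon$ has the same endpoints as one period of the trajectory with momenta $\lambda$. With $y=1-\dot r_\varepsilon^2$, its squared speed is $(1+\varphi y)^2+\varphi^2y(1-y)$. Once $|\varphi|\le1/2$, its speed is thus at most $1+\varphi y+\varphi^2\dot r_\varepsilon^2$. Since $|\dot r_\varepsilon|\le C\tau$ on $U_\pm$, its length is at most
\[
\bP(\lambda_\varepsilon)+\lambda_\varepsilon\cdot\bigl(\Delta(\lambda)-\Delta(\lambda_\varepsilon)\bigr)+C\tau\varepsilon^2
=I(\lambda_\varepsilon)+\lambda_\varepsilon\cdot\Delta(\lambda)+C\tau\varepsilon^2.
\]
By (ii), this is at least $\bP(\lambda)=I(\lambda)+\lambda\cdot\Delta(\lambda)$. Therefore
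\[
I(\lambda+\varepsilon\nu)-I(\lambda)-\varepsilon\nabla I(\lambda)\cdot\nu\ge-C\tau\varepsilon^2.
\]
Divide by $\varepsilon^2$, let $\varepsilon\to0$, and then let $\tau\to0$.

\emph{(iii) implies (iv).} On a segment in $\{K>0\}$, the function $I$ is continuous, nonnegative, and locally convex wherever it is positive. Such a function is convex. By continuity, $I$ is convex on $\Lambda$.

\emph{(iv) implies (i).} Suppose $\lambda\in\cD$ or $K=0$. We claim that
\begin{equation}\label{eq:support}
I(\lambda')+\lambda'\cdot\Delta(\lambda)\ge I(\lambda)+\lambda\cdot\Delta(\lambda)=\bP(\lambda)\qquad\text{for all }\lambda'\in\Lambda.
\end{equation}
On $\cD$ this is the tangent plane inequality. For $K=0$, let $I'(\lambda;\cdot)$ be the directional derivative, which is subadditive. For $k\ge0$, Lemma~\ref{lem:action} gives
\[
I'(\lambda;(k,l))\ge I'(\lambda;(k,0))-I'(\lambda;(0,-l))=-\pi k-Zl,
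\]
and \eqref{eq:support} follows. Convexity also gives $\Theta=-\partial_KI(K,w)\le-\partial_KI(0^+,w)=\pi$.

The points $\gamma(0)$ and $\gamma(\bP)$ thus have the same radius and vertical distance $Z$, and off $\Sigma$ the angle between them is $\Theta$. Lemma~\ref{lem:calibration} and \eqref{eq:support} give $d_{CC}(\gamma(0),\gamma(\bP))\ge\bP$. With Proposition~\ref{prop:upper}, we get $\tc=\bP$.

A circular trajectory with momenta $\lambda$ is a locally uniform limit of trajectories from the same point with momenta $(1-1/j)\lambda\in\cD$. Their periods tend to $\bP(\lambda)$, which is finite because $\Theta\le\pi$. So it too minimizes up to $\bP$, and Proposition~\ref{prop:upper} applies again.

Finally, $E_{r_0}$ is the set of momenta with $w>0$ available at radius $r_0$. The set $\Cut(q_0)$ is invariant under the orthogonal maps of $\xi$ that fix $\xi_0$, and under those of $z-z_0$. This gives \eqref{eq:cutlocus}. The singular case is Theorem~\ref{thm:singular}.
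\end{proof}

\subsection{The Half-Turn Time}

The following definition also covers $K=0$. Along a normal trajectory put
\[
\mathfrak q_T[v]=\int_0^T\bigl(\dot v^2-w^2F'(r(t)^2)v^2\bigr)\dd t,\qquad
\bT=\sup\{T:\mathfrak q_T\ge0\text{ on }C_c^\infty(0,T)\}.
\]
Each component of $\xi$ solves the equation
\begin{equation}\label{eq:V}
\ddot V+w^2F'(r(t)^2)V=0.
\end{equation}
If the coefficient is locally integrable, Jacobi's criterion identifies $\bT$ with the first positive zero of a nontrivial solution with $V(0)=0$. Thus there are three cases.
\begin{enumerate}[label=\textnormal{(T\arabic*)}]
\item\label{T1} If $K>0$, we may take $V=r\sin\theta$ with $\theta(0)=0$. So $\bT$ is determined by $K\int_0^{\bT}r^{-2}\dd t=\pi$. It is finite since $r$ is bounded.
\item\label{T2} If $K=0$ and $\int_0^1F'(r^2)\dd r<\infty$, then $\bT$ is the first positive zero of $V$. When $q_0\notin\Sigma$, Sturm separation places it strictly between the first two crossings of $\Sigma$.
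\item\label{T3} If $K=0$ and $\int_0^1F'(r^2)\dd r=\infty$, then $\bT$ is the first positive time on $\Sigma$. Indeed, $r$ is a positive solution of \eqref{eq:V} until then, and $\mathfrak q_T[v]=-\infty$ if $v\ne0$ at a crossing.
\end{enumerate}
For $q_0\in\Sigma$, both \ref{T2} and \ref{T3} give $\bT=\bP(0,w)$.

\begin{theorem}\label{thm:concave}
Let $f\in\fG$, $n\ge2$ and $m\ge1$. Every normal trajectory with $w>0$ has $\tc\le\bT$. Equality holds for all of them if and only if $F$ is concave. In that case $\Cut(q_0)=\Sigma\setminus\{q_0\}$ for $q_0\in\Sigma$, while for $q_0\notin\Sigma$,
\[
\Cut(q_0)\subset\Pi(q_0):=\{(-c\,\xi_0,z):c\ge0,\ z\ne z_0\}.
\]
If moreover $\int_0^1F'(r^2)\dd r=\infty$, then $\Cut(q_0)=\Pi(q_0)$.
\end{theorem}

\begin{proof}
If $K>0$, reflect the trajectory across the line $\R\xi_0$ in its plane. The two trajectories meet at time $\bT$ with different velocities, so $\tc\le\bT$ by Lemma~\ref{lem:normal}. If $K=0$ and $T>\bT$, choose $v$ with $\mathfrak q_T[v]<0$ and a unit vector $\mathbf e'$ orthogonal to the line of motion. With $\mathcal J$ as in \eqref{eq:J},
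\[
\mathcal J(\xi+\varepsilon v\mathbf e')-\mathcal J(\xi)=\varepsilon^2\int_0^T\dot v^2\dd t-(w^2+o(1))\int_0^T\bigl(F(r^2+\varepsilon^2v^2)-F(r^2)\bigr)\dd t.
\]
By Fatou's lemma this is negative for small $\varepsilon\ne0$. So again $\tc\le\bT$.

Now let $F$ be concave and $T<\bT$. By density and Fatou's lemma, $\mathfrak q_T\ge0$ on $H_0^1(0,T)$. Consider a competitor $(\xi+v,\tilde z)$ on $[0,T]$ of finite energy, with radius $\tilde r$ and vertical control $u$. Then $v\in H_0^1((0,T);\R^n)$, and almost everywhere
\[
|u|^2\ge2\,\omega\cdot\dot{\tilde z}-w^2F(\tilde r^2),\qquad
F(\tilde r^2)\le F(r^2)+F'(r^2)\bigl(2\,\xi\cdot v+|v|^2\bigr).
\]
Both are equalities for $\gamma$ itself, and $\int\omega\cdot\dot{\tilde z}$ depends only on the endpoints. The energy of the competitor minus that of $\gamma$ is therefore at least
\[
2\int_0^T\bigl(\dot\xi\cdot\dot v-w^2F'(r^2)\,\xi\cdot v\bigr)\dd t+\sum_{i=1}^n\mathfrak q_T[v_i].
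\]
The first integral vanishes by \eqref{eq:normal}, and the sum is nonnegative. Hence $\tc=\bT$.

Conversely, on the circular trajectory with $r^2=s_0$, formulas \eqref{eq:circular} and \eqref{eq:Pcirc} give
\begin{equation}\label{eq:ratio}
\bT=\frac{\pi}{w\sqrt{F'(s_0)}},\qquad \frac{\bT^2}{\bP^2}=\frac{G''(s_0)}{2F'(s_0)}=1+\frac{s_0F''(s_0)}{2F'(s_0)}\quad\text{if }G''(s_0)>0.
\end{equation}
If $F''(s_0)>0$, then $\tc\le\bP<\bT$ by Proposition~\ref{prop:upper}.

For concave $F$, the singular cut locus is given by Theorem~\ref{thm:singular}, and the inclusion in $\Pi(q_0)$ follows from \ref{T1}--\ref{T3}. Suppose the integral diverges, and take a minimizer from $q_0$ to a point of $\Pi(q_0)$. It has $w>0$. If $K>0$, it has turned through at least $\pi$. If $K=0$, it has reached $\Sigma$. In either case its length is at least $\bT=\tc$, so its endpoint is a cut point.
\end{proof}

The mechanism behind the second paragraph is the convexity of the kinetic energy as a function of $|\xi|^2$, an idea familiar from \cite{BBL}.

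\section{Convexity Analysis}\label{sec:convexity}

In this section $f\in\fGP$ is smooth on $(0,\infty)$, and primes denote derivatives in $s$. Where $g:=G''$ is positive, define
\[
\sS=\frac{5g'^2-3gg''}{12g^3},\qquad
\sA=\Bigl(\frac{G'}{g}\Bigr)',\qquad
\sB=\Bigl(\frac{F'}{g}\Bigr)',\qquad
\sM=\frac{2F'G'}{g}-F.
\]
Using $G'=F+sF'$ and $g=2F'+sF''$, one finds
\begin{equation}\label{eq:M}
\sM=\frac{s(2F'^2-FF'')}{g}=s(F'\sA-G'\sB).
\end{equation}
The numerator of $\sS$ is the expression in Schaaf's period criterion \cite{Schaaf}, applied here to $G$.

\begin{theorem}\label{thm:pointwise}
\leavevmode
\begin{enumerate}
\item If $I$ is convex, then $F''\ge0$, $\sM\ge0$ and
\begin{equation}\label{eq:necessary}
\sA\sB\le\sS\sM\qquad\text{on }(0,\infty).
\end{equation}
\item Suppose that $g$, $\sS$ and $\sM$ are positive on $(0,\infty)$, and that one of the following holds:
\begin{enumerate}[label=\textnormal{(\alph*)}]
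\item $\sB\le0\le\sA$;
\item $\sM/s$ is nondecreasing, and the numbers
\[
\sA_*=\sup_{s>0}\frac{\sA^2}{s\,\sS\sM},\qquad \sB_*=\sup_{s>0}\frac{s\,\sB^2}{\sS\sM}
\]
are finite and satisfy $\sA_*\sB_*<4/27$.
\end{enumerate}
Then $\Hess I$ is positive definite on $\cD$, so the conclusions of Theorem~\ref{thm:main} hold.
\end{enumerate}
\end{theorem}

\textbf{Outline of the Proof:} We compute the limit of the Hessian at circular momenta, which gives (1). Expansions of this kind appear in the study of quasiconvexity for central forces \cite{BF}. For (2), a null vector of the Hessian produces a solution of a second-order equation, and an integral identity of Bochner type rules that solution out.

\subsection{The Hessian}

Multiplying $f$ by a constant rescales $w$ and leaves $\sA$, $\sB$ and $\sS\sM$ unchanged. We may therefore compute at $\lambda=(K,1)\in\cD$, where
\[
R=s-K^2-G,\qquad R''=-g.
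\]
Integrals without limits are over $[s_-,s_+]$ with respect to $ds$.

For smooth $\varphi$, the function $p\mapsto\int\varphi R^p$ continues meromorphically, with poles only at negative integers. Let $\langle\varphi\rangle$ be its value at $p=-3/2$, which is Hadamard's finite part. By continuation from large $p$, we may integrate by parts and differentiate in $\lambda$ without boundary terms. We also have $\langle R\varphi\rangle=\int\varphi R^{-1/2}$, and
\begin{equation}\label{eq:exact}
\langle\varphi\rangle=0\quad\Longleftrightarrow\quad\varphi=2R\zeta'-R'\zeta\ \text{ for some }\zeta\in C^\infty([s_-,s_+]).
\end{equation}
Indeed, the equation on the right says that $(2\zeta R^{-1/2})'=\varphi R^{-3/2}$. Taking the finite part of the primitive from $s_-$ gives a solution that is smooth at $s_-$, and likewise for $s_+$. These two solutions agree exactly when $\langle\varphi\rangle=0$.

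Now differentiate $I=\int R^{1/2}/s$ twice in the direction $(k,l)$, and put $\mu=lK-k$. The identity
\begin{equation}\label{eq:algebra}
(k^2+l^2G)R+(Kk+lG)^2=s\,(k^2+l^2G-\mu^2F)
\end{equation}
gives
\begin{equation}\label{eq:hessian}
\Hess I\,[(k,l)]=-\bigl\langle k^2+l^2G-\mu^2F\bigr\rangle.
\end{equation}

\subsection{Circular momenta}

\begin{lemma}\label{lem:circular}
Let $g(s_0)>0$, and scale $f$ so that $G'(s_0)=1$. As $K$ increases to its circular value $s_0\sqrt{F'(s_0)}$, the Hessian at $(K,1)$ converges. Up to a positive factor and a linear change of variables, the limit is the matrix
\[
\begin{pmatrix}sF'\sS-\sB&\sB\\ \sB&\sM/s\end{pmatrix}\quad\text{at }s=s_0,
\]
whose determinant is $F'(\sS\sM-\sA\sB)$.
\end{lemma}

\begin{proof}
Let $\delta=R(s_0)$, and choose a coordinate $y$ near $s_0$ with $R=\delta-\frac12g(s_0)y^2$. It does not depend on $K$. Inverting the Taylor series gives
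\[
s-s_0=y-\frac{g'}{6g}y^2+\frac{g\sS}{6}y^3+O(y^4),
\]
with coefficients evaluated at $s_0$. Hence, for fixed $\varphi$,
\[
\int\varphi R^{-1/2}=\pi\sqrt{2/g}\,\Bigl(\varphi+\frac\delta2\bigl((\varphi'/g)'+\sS\varphi\bigr)+O(\delta^2)\Bigr)\Big|_{s_0},
\]
and the left side is smooth in $\delta\ge0$. Since $-\langle\varphi\rangle=2\partial_\delta\int\varphi R^{-1/2}$, the limit of $-\langle\varphi\rangle$ is $\pi\sqrt{2/g}\,\bigl((\varphi'/g)'+\sS\varphi\bigr)$.

Put $\kappa=(Kk+lG)/s$ at $s_0$. In the limit $K^2=s-G=s^2F'$, so $\mu^2=(l-\kappa)^2/F'$. By \eqref{eq:algebra} and \eqref{eq:hessian}, the limiting form is a positive multiple of
\[
sF'\sS\,\kappa^2+F'\sA\,l^2-\sB\,(l-\kappa)^2.
\]
Since $G'(s_0)=1$, identity \eqref{eq:M} gives $F'\sA-\sB=\sM/s$. The matrix and its determinant follow.
\end{proof}

\subsection{Degenerate momenta}

Define
\[
\mathcal L\phi=-2R^{-1/2}\Bigl(\frac{R^{3/2}\phi'}{g}\Bigr)'+\frac{R'g'}{g^2}\,\phi.
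\]
Integrating both terms by parts and completing the square gives
\begin{equation}\label{eq:bochner}
\begin{aligned}
\int R^{1/2}\phi\,\mathcal L\phi&=2\int R^{3/2}\Bigl[\frac{\phi'^2}{g}-\frac13\Bigl(\frac{g'\phi^2}{g^2}\Bigr)'\Bigr]\\
&=2\int R^{3/2}\Bigl[\frac1g\Bigl(\phi'-\frac{g'}{3g}\phi\Bigr)^2+\frac43\sS\phi^2\Bigr]=:\mathcal E[\phi].
\end{aligned}
\end{equation}
In the same way, $\int R^{1/2}\phi_-\mathcal L\phi=-\mathcal E[\phi_-]$ for $\phi_-=\max\{-\phi,0\}$.

\begin{lemma}\label{lem:degenerate}
Suppose that $g,\sS>0$ and that $\Hess I$ is singular at $(K,1)\in\cD$. Then there is $\phi\in C^\infty([s_-,s_+])$ with
\begin{equation}\label{eq:system}
\mathcal L\phi=\sA,\qquad\int R^{-1/2}\sM=4\int R^{1/2}\sB\phi.
\end{equation}
\end{lemma}

\begin{proof}
Let $(k,l)\ne0$ be a null vector. By \eqref{eq:hessian},
\[
\langle k+\mu F\rangle=0,\qquad\langle lG-\mu KF\rangle=0.
\]
Hence $\langle lG+Kk\rangle=0$, and \eqref{eq:exact} gives a smooth $\zeta$ with
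\begin{equation}\label{eq:zeta}
2R\zeta'-R'\zeta=-(lG+Kk).
\end{equation}
Put $\phi=\zeta'$. Differentiating \eqref{eq:zeta} yields
\begin{equation}\label{eq:zeta2}
g\zeta=-lG'-2R^{1/2}(R^{1/2}\phi)'.
\end{equation}
Dividing by $g$ and differentiating again yields $\mathcal L\phi=l\sA$. If $l=0$, then \eqref{eq:bochner} gives $\phi=0$, so $\zeta=0$ and $k=0$. We may thus take $l=1$.

Since $K^2=s-R-G$, we have $G-\mu KF=RF+F(G+Kk)$. By \eqref{eq:zeta},
\[
F(G+Kk)=2RF'\zeta-\bigl(2R(F\zeta)'-R'F\zeta\bigr).
\]
So \eqref{eq:exact} and the second null equation give $\int R^{-1/2}(F+2F'\zeta)=0$. Substituting \eqref{eq:zeta2} turns this into
\[
\int R^{-1/2}\sM=-4\int\frac{F'}{g}\,(R^{1/2}\phi)'=4\int R^{1/2}\sB\phi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
If $I$ is convex, Theorems~\ref{thm:main} and~\ref{thm:concave} give $\bP\le\bT$ on circular trajectories. By \eqref{eq:ratio}, $F''\ge0$, and so $g>0$. The rest of (1) follows from Lemma~\ref{lem:circular}.

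Under either hypothesis of (2) we have $\sA\sB<\sS\sM$. By Lemma~\ref{lem:circular}, $\Hess I$ is positive definite at some point of $\cD$. Since $\cD$ is connected, it suffices to show that \eqref{eq:system} has no solution. Suppose $\phi$ is one, and put $M=\int R^{-1/2}\sM>0$.

In case (a), $\mathcal E[\phi_-]=-\int R^{1/2}\sA\phi_-\le0$, so $\phi\ge0$. The second equation of \eqref{eq:system} then gives $M\le0$, a contradiction.

In case (b), concavity of $R$ makes $R/(s-s_-)$ decreasing. The density $R^{-1/2}\sM/s$ is therefore $(s-s_-)^{-1/2}$ times a nondecreasing function. By Chebyshev's integral inequality, the mean of $s$ for this density is at least its mean for $(s-s_-)^{-1/2}$, which is $s_-+(s_+-s_-)/3\ge s_+/3$. That is,
\[
\int R^{-1/2}\sM/s\le3M/s_+.
\]
Put $N=\int R^{3/2}\sS\phi^2$. By \eqref{eq:bochner}, \eqref{eq:system} and Cauchy--Schwarz,
\[
\Bigl(\frac83N\Bigr)^2\le N\int\frac{\sA^2}{\sS\sqrt R}\le N\sA_*s_+M,\qquad
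M^2\le16N\int\frac{\sB^2}{\sS\sqrt R}\le\frac{48N\sB_*M}{s_+}.
\]
Eliminating $N$ gives $1\le\frac{27}4\sA_*\sB_*$, again a contradiction.
\end{proof}

\section{Optimal Synthesis for the Power Law Family}

\begin{theorem}\label{thm:power}
Let $f(r)=r^\alpha$ with $\alpha>0$, and let $n\ge2$, $m\ge1$. A normal trajectory with $w=0$ has $\tc=+\infty$. For a normal trajectory from $q_0$ with $w>0$, the following hold.
\begin{enumerate}
\item If $q_0\in\Sigma$, then $\tc=2w^{-1/\alpha}\int_0^1(1-y^{2\alpha})^{-1/2}\dd y$ and $\Cut(q_0)=\Sigma\setminus\{q_0\}$.
\item If $q_0\notin\Sigma$ and $\alpha>1$, then $\tc=\bP$. The cut locus is the set \eqref{eq:cutlocus}, and it has nonempty interior in the cylinder $\{r=r_0\}$.
\item If $q_0\notin\Sigma$ and $1/2<\alpha\le1$, then $\tc$ is the first positive zero of the solution of
\[
\ddot V+\alpha w^2r^{2\alpha-2}V=0,\qquad V(0)=0,\quad\dot V(0)=1.
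\]
For $K>0$ this is the time at which $\xi$ has turned through $\pi$. Moreover, $\Cut(q_0)\subset\Pi(q_0)$.
\item If $q_0\notin\Sigma$ and $0<\alpha\le1/2$, then $\tc$ is the time at which $\xi$ has turned through $\pi$ if $K>0$, and the first time on $\Sigma$ if $K=0$. Moreover, $\Cut(q_0)=\Pi(q_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The number in (1) is $\bP(0,w)$, which decreases in $w$, so Theorem~\ref{thm:singular} applies. For $\alpha>1$ we have $F=s^\alpha$, $g=\alpha(\alpha+1)s^{\alpha-1}$, and
\[
\sA=\frac1\alpha,\qquad\sB=0,\qquad\sM=F,\qquad\sS=\frac{(\alpha-1)(2\alpha+1)}{12s^2g}>0.
\]
By Theorem~\ref{thm:pointwise}(2a), Theorem~\ref{thm:main} applies and $\Delta=-\nabla I$ is an open map on $\cD$. This proves (2). For $\alpha\le1$ the function $F$ is concave, and $\int_0^1F'(r^2)\dd r$ is finite exactly when $\alpha>1/2$. So (3) and (4) follow from Theorem~\ref{thm:concave}.
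\end{proof}

For $(n,m)=(2,1)$, part (2) is the cut time and cut locus of \cite{Albert}, obtained here without the theorem of Rojas. For $\alpha=1$, part (3) gives the cut time $\pi/w$ of \cite{AB}. In the range of part (4), a minimizer with $w>0$ never passes through $\Sigma$.

\section{Beyond the Homogeneous Family}\label{sec:beyond}

We first treat a class of profiles with nondecreasing elasticity. Apart from the powers, they lie outside $\mathfrak F$.

\begin{corollary}\label{cor:products}
The conclusions of Theorem~\ref{thm:main} hold for
\[
f(r)=r^a\prod_{j=1}^N(1+c_jr^2)^{1/2},\qquad a\ge1,\quad N\ge1,\quad c_j>0,
\]
and also for $f(r)=\sinh r$ and $f(r)=re^{r^2}$.
\end{corollary}

\begin{proof}
By Rolle's theorem, each of $F$, $F'$, $G'$ and $g$ is a positive multiple of a function $s^b\prod_{j=1}^N(1+d_js)$ with $b\ge0$ and $d_j>0$. Such a function is log-concave with positive derivative, and its logarithmic derivative times $s$ is increasing. Log-concavity of $g$, $G'$ and $F$ gives $\sS>0$, $\sA\ge0$ and $\sM>0$ respectively, the last by \eqref{eq:M}. Since $g/F'=2+sF''/F'$ increases, $\sB\le0$. Theorem~\ref{thm:pointwise}(2a) applies.

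The last two profiles lie in $\fGP$ and are increasing limits of such products. Their actions are pointwise limits of convex functions, hence convex.
\end{proof}

For other examples logarithmic variables are more convenient. Let $\partial=s\,d/ds=\frac12r\,d/dr$, and put
\[
\beta=\frac{sF''}{F'}=\eta-1+\partial\log\eta,\qquad
\varkappa=\frac{\partial\beta}{2+\beta},\qquad
\vartheta=2-\frac\beta\eta,\qquad\sigma=s^2g\sS.
\]
Then $g=F'(2+\beta)$ and $\partial\log g=\beta+\varkappa$. Substituting into the definitions gives
\begin{gather*}
12\sigma=2\beta^2+3\beta+(\beta-3)\varkappa+2\varkappa^2-3\,\partial\varkappa,\\
\sA=\frac{\vartheta-(1+1/\eta)\varkappa}{2+\beta},\qquad
\sB=-\frac{\varkappa}{s(2+\beta)},\qquad
\sS\sM=\frac{\sigma\vartheta}{s(2+\beta)^2},\\
\sM=\frac{F\eta\vartheta}{2+\beta},\qquad
\partial\sM-\sM=\frac{F(1+\eta)(\beta-2\varkappa)}{2+\beta}.
\end{gather*}
In particular, the necessary condition \eqref{eq:necessary} reads
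\begin{equation}\label{eq:necessarylog}
\vartheta(\sigma+\varkappa)\ge(1+1/\eta)\varkappa^2.
\end{equation}

\begin{corollary}[Slowly varying elasticity]\label{cor:slow}
Let $f\in\fG$ be smooth on $(0,\infty)$ with $\eta\ge a>1$, and put $\delta=\min\{1,a-1\}$. If
\[
\Bigl|\Bigl(r\frac{d}{dr}\Bigr)^j\log\eta\Bigr|\le\frac{\delta}{13}\qquad(j=1,2,3),
\]
then $f\in\fGP$ and the conclusions of Theorem~\ref{thm:main} hold.
\end{corollary}

\begin{proof}
With $\varepsilon=\delta/26$ we have $|\partial^j\log\eta|\le\varepsilon$ for $j=1,2,3$. Hence
\[
\beta\ge0.96\,\delta,\qquad2+\beta\ge0.98(\eta+1),\qquad1\le\vartheta\le2.04,
\]
and $|\partial\beta|\le\varepsilon(\eta+1)$, $|\partial^2\beta|\le(\varepsilon+\varepsilon^2)(\eta+1)$. It follows that $|\varkappa|\le0.04\,\delta$ and $\partial\varkappa\le\partial^2\beta/(2+\beta)\le0.05\,\delta$. Therefore
\[
12\sigma\ge(3-|\varkappa|)\beta-3|\varkappa|-3\,\partial\varkappa\ge2.4\,\delta.
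\]
So $g$, $\sS$ and $\sM$ are positive, and $\sM/s$ increases because $\beta>2\varkappa$. Finally,
\[
\sA_*\le\sup\frac{(\vartheta+0.08)^2}{\vartheta\sigma}\le\frac{12}{\delta},\qquad
\sB_*=\sup\frac{\varkappa^2}{\vartheta\sigma}\le0.008\,\delta.
\]
The product is at most $0.096<4/27$, and Theorem~\ref{thm:pointwise}(2b) applies.
\end{proof}

We apply these results to two of the families proposed in \cite[Section 7]{Albert}. The second vanishes to infinite order on $\Sigma$.

\begin{corollary}\label{cor:families}
Let $b,c>0$, and let $f$ be one of
\[
f_1(r)=\frac{r^{a+b}}{(1+r^c)^{b/c}},\qquad f_2(r)=r^ae^{-1/r^c}.
\]
\begin{enumerate}
\item If $a>1$ and $c\le\min\{1,a-1\}/13$, then $\tc=\bP$ for every normal trajectory with $w>0$.
\item If $a=1$, $c>\sqrt{17}-3$ and $f\in\fGP$, then $\tc<\bP$ for some normal trajectory.
\end{enumerate}
\end{corollary}

\begin{proof}
The elasticities are $(a+b+ar^c)/(1+r^c)$ and $a+cr^{-c}$. Both exceed $a$, and both satisfy $|(r\,d/dr)^j\log\eta|\le c^j$ for $j=1,2,3$. So (1) follows from Corollary~\ref{cor:slow}.

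For (2), suppose that $I$ is convex, so that $\beta\ge0$. Near $s=\infty$, $\beta$ is a nonzero analytic function of $s^{-c/2}$ that tends to zero. Thus $\beta\sim\beta_0s^{-p}$ with $\beta_0>0$ and $p\ge c/2$, and the expansion may be differentiated. We get $\varkappa\sim-p\beta/2$, $\partial\varkappa\sim p^2\beta/2$, $\vartheta\to2$, and
\[
\sigma+\varkappa=\frac\beta8\,(2-3p-p^2)+o(\beta).
\]
The right side of \eqref{eq:necessarylog} is $O(\beta^2)$. Hence $p^2+3p\le2$, which forces $c\le\sqrt{17}-3$. So $I$ is not convex, and Theorem~\ref{thm:main} and Proposition~\ref{prop:upper} give the claim.
\end{proof}

For $a=1$, the profile $f_2$ has $F''\ge0$ exactly when $c\le2$. The necessary condition of \cite{Albert} therefore fails to be sufficient throughout the range $\sqrt{17}-3<c\le2$. For $f(r)=re^{-1/r^2}$ the failure can be seen at $r=1$, the base point of the numerical experiment in \cite{Albert}. There
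\[
(F,F',F'',G',g,g',g'')=e^{-2}(1,3,4,4,10,8,-16),\qquad
\sS\sM=\frac7{75}<\frac{68}{625}=\sA\sB.
\]

The conditions in Theorem~\ref{thm:pointwise}(1) come from nearly circular trajectories alone. We do not know whether they already imply that $I$ is convex. If they do, Theorem~\ref{thm:main} reduces to differential inequalities for $f$.

\begin{thebibliography}{99}

\bibitem{ABB} A. Agrachev, D. Barilari and U. Boscain, \emph{A Comprehensive Introduction to Sub-Riemannian Geometry}, Cambridge University Press, 2020.

\bibitem{Albert} M. Albert, \emph{Optimal synthesis on a radially symmetric Grushin space}, arXiv:2604.04201.

\bibitem{AB} M. Albert and S. Borza, \emph{The measure contraction property on Grushin spaces}, arXiv:2609.10208.

\bibitem{ABG} M. Albert, S. Borza and M. Gordina, \emph{Geodesics on Grushin spaces}, arXiv:2509.03411.

\bibitem{BF} D. Bambusi and A. Fus\`e, \emph{Nekhoroshev theorem for perturbations of the central motion}, arXiv:1610.02262.

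\bibitem{BBL} R. Benguria, H. Brezis and E. H. Lieb, \emph{The Thomas--Fermi--von Weizs\"acker theory of atoms and molecules}, Comm. Math. Phys. \textbf{79} (1981), 167--180.

\bibitem{BCST} B. Bonnard, J.-B. Caillau, R. Sinclair and M. Tanaka, \emph{Conjugate and cut loci of a two-sphere of revolution with application to optimal control}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 1081--1098.

\bibitem{Borza} S. Borza, \emph{Distortion coefficients of the $\alpha$-Grushin plane}, J. Geom. Anal. \textbf{32} (2022); arXiv:2010.16350.

\bibitem{Henon} M. H\'enon, \emph{L'amas isochrone I}, Ann. Astrophys. \textbf{22} (1959), 126--139.

\bibitem{Paulat} M. Paulat, \emph{Heat kernel estimates for the Gru\v{s}in operator}, arXiv:0707.4576.

\bibitem{Rojas} D. Rojas, \emph{The monotonicity of the apsidal angle using the theory of potential oscillators}, arXiv:1710.08133.

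\bibitem{Schaaf} R. Schaaf, \emph{A class of Hamiltonian systems with increasing periods}, J. Reine Angew. Math. \textbf{363} (1985), 96--109.

\end{thebibliography}

\end{document}
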